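# On the Inapproximability of Bidirectional Parsings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number $b$ of phrases in a bidirectional parse of a text is the natural optimum for compression by copying substrings. Computing it has been known to be NP-hard since 1982. The Lempel-Ziv parse approximates it within a logarithmic factor, and it has remained open whether some other efficient parse always has $O(b)$ phrases. We prove that none does unless P = NP: for every constant $c$, it is NP-hard to approximate $b$ within a factor $c$, even on binary texts. The same holds for the smallest substring equation system, where hardness was known only for some fixed factor $1+\varepsilon$. We first show that texts generated by sequences of substitutions can simulate a connectivity game in which a small structure is reused many times. We then encode hypergraph vertex cover in this game, losing only an absolute constant factor.

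## I. Introduction

Dictionary compressors represent a text by stating that some of its substrings are copies of others. Storer and Szymanski [17] introduced the general form of this idea, the *bidirectional scheme*, where a phrase may be copied from anywhere as long as the text can be recovered. Up to constant factors, the size $b$ of the smallest such scheme lower-bounds the size of the Lempel-Ziv parse [10], of every grammar, and of the run-length Burrows-Wheeler transform [12]. Finding $b$ is NP-hard [6], so the main algorithmic question is how closely it can be approached in polynomial time.

Navarro, Ochoa, and Prezza [12] proved that Lempel-Ziv has $O(b\log(n/b))$ phrases on texts of length $n$, and that a logarithmic gap does occur. They obtained the same bounds for their lex-parse, and asked which other ordered parses can compete with Lempel-Ziv. Later heuristics include simulated annealing [14] and the greedy bidirectional parse LZRR, which can also lose a logarithmic factor [5].

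Recently, Shibata and Bannai [15] showed that the size $s$ of the smallest substring equation system satisfies $s\le b\le 4s$. They also showed that $s$ is NP-hard to approximate within some factor $1+\varepsilon$, a gap too small to carry over to $b$. In subsequent work they approximate both measures within constant factors in exponential time, and note that no polynomial-time algorithm is known to do so [16].

In this paper we prove that no such algorithm exists unless P = NP (Theorem 12). Under this assumption, no polynomial-time computable repetitiveness measure is $\Theta(b)$, and no efficiently computable order yields ordered parses of size $O(b)$.

The known reductions for substring equations [15] and grammars [3] write a gadget for each constraint of a covering problem. Every gadget costs some phrases whichever cover is chosen, and this overhead dilutes the gap. We avoid the overhead by building the text with a sequence of substitutions. An equation between substrings survives from one substitution to the next, so the same gadget can be used at many scales while being paid for only once. Section III makes this precise by simulating a game in which one buys edges to keep changing sets of nodes connected.

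In this game the player may buy any edge, and so can splice pieces of different intended solutions. Sections IV–VI arrange the constraints so that, on a randomly chosen group of them, a bought edge does the work of only $O(1)$ vertices of the covering instance.

Our substitutions are classical: they generalize the Arnoux-Rauzy morphisms [1]. Following a graph on the alphabet through a sequence of morphisms is an idea from the study of dendric shifts, for example by Gheeraert and Leroy [8]. The game is a unit-cost relative of the multistage matroid problem of Gupta, Talwar, and Wieder [9].

## II. Basic Concepts

Table I lists the main notation. We write $[k]=\{1,\dots,k\}$.

**Table I. Notation.**

| Symbol | Meaning |
|---|---|
| $U$, $T$ | A word over $\sigma$ letters, and its binary encoding |
| $b$ | Size of the smallest bidirectional scheme |
| $s$ | Size of the smallest substring equation system |
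| $H=(V,E)$, $D$ | A hypergraph, and a bound on its degrees and edge sizes |
| $\tau$ | Size of the smallest vertex cover of $H$ |
| $\ell^+$, $\ell^-$ | The two costs of a schedule |
| $J$, $P$ | Numbers of steps and of neighboring pairs in a schedule |

### A. Bidirectional Schemes ($b$)

A *bidirectional scheme* cuts a text into phrases. Each phrase is an explicit symbol or a copy of an equal substring starting elsewhere, called its *source*. Each position of a copy points to the corresponding position of the source. Following the pointers from any position must lead to an explicit symbol. The least possible number of phrases is $b$.

### B. Substring Equations ($s$)

A *substring equation system* [7], [15] is a set of equalities between substrings, together with assignments of letters to positions, that has the text as its only solution. The least total number of constraints is $s$.

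We describe equations by their starting positions. Let $U$ be a word whose last letter occurs only once. A *seed* is a pair $\{i,j\}$ of distinct positions of $U$.

- Its *length* $d$ is that of the longest common prefix of $U[i..]$ and $U[j..]$.
- Its *edges* are the pairs $\{i+h,j+h\}$ for $0\le h<d$.
- Its *mismatch* is the pair of letters $\{U[i+d],U[j+d]\}$.
- It is *left-maximal* if $\min(i,j)=1$ or $U[i-1]\ne U[j-1]$.

The edges of a set of seeds divide the positions of $U$ into connected *components*.

*Example:* In `aabaca$`, the seeds $\{1,2\}$, $\{2,4\}$, and $\{4,6\}$ have length 1. The mismatch of the second is $\{\mathtt b,\mathtt c\}$. Together they leave four components, one per letter.

**Lemma 1** ([15]). *Every word satisfies $s\le b\le 4s$. In particular, if $k$ seeds leave $\kappa$ components in $U$, then $b(U)\le 4(k+\kappa)$.*

The next lemma lets us work over a large alphabet.

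**Lemma 2.** *Let $T$ be obtained from $U$ by replacing the $i$th letter of the alphabet with $01^i$. Then $b(T)\le 3b(U)$. Moreover, $U$ has a set of at most $b(T)$ left-maximal seeds of positive length that leaves at most $b(T)$ components.*

*Proof.* For the first claim, keep the copy phrases. Replace each explicit letter by an explicit 0, an explicit 1, and at most one self-overlapping copy.

For the second, take a smallest scheme for $T$ and mark the codewords in which some phrase ends. At most $b(T)$ are marked. An unmarked codeword lies inside a copy phrase together with the 0 that follows it, so its source is a codeword of the same letter. The unmarked codewords of a phrase are consecutive, and so are their sources. Each phrase therefore gives at most one equation on $U$. As the pointers have no cycles, these equations connect every position of $U$ to a marked one. Extending them maximally in both directions gives the seeds. ∎

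### C. Vertex Covers ($\tau$)

A *cover* of a hypergraph $H=(V,E)$ is a set of vertices meeting every edge. We call $H$ *$D$-bounded* if all its degrees and edge sizes lie in $[D]$. In that case $|E|\le D\tau$ and $|V|\le D^2\tau$.

The following result is standard [11], [18]. Appendix A derives it in the form we need.

**Lemma 3.** *For every $c\ge 1$ there is a $D$ such that, given a $D$-bounded hypergraph and an integer $k$, it is NP-hard to distinguish $\tau\le k$ from $\tau>ck$.*

## III. Schedules and Texts

In this section we define the game and show that texts can simulate it.

**Definition 1.** A *state* is a partition of a finite set of *nodes* into *clusters*, together with *fixed edges* that lie inside the clusters. There are two operations.

- $\mathrm{join}(c,a)$ takes nodes of different clusters. It merges the clusters and adds the fixed edge $ca$.
- $\mathrm{split}(S,c)$ takes a subset $S$ of a cluster and a node $c\notin S$ that has a fixed edge to $S$. It makes $S$ a separate cluster. Every fixed edge with exactly one endpoint in $S$ has that endpoint moved to $c$.

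A *schedule* is an initial state without fixed edges, followed by a sequence of *steps*. A step is either a set of operations on pairwise different clusters, or a *test*. A test specifies one *cut* in each of some clusters, that is, a partition into two nonempty sides that no fixed edge crosses.

**Definition 2.** A *link* is an edge inside a cluster, bought before some step. From then on, splits modify it as they modify fixed edges. It *serves* a cut if it crosses the cut at the time of its test.

The cost $\ell^-$ is the least number of links that serve all the cuts. The cost $\ell^+$ is the least number of links such that every initial cluster, and every set $S$ about to be split off, is connected by the links and fixed edges inside it.

*Example:* Take a cluster $\{a,a',c,c'\}$ with fixed edges $aa'$ and $cc'$ and a link $ac$. The operation $\mathrm{split}(\{a',c'\},c)$ turns $aa'$ into a fixed edge $ac$ and leaves the link behind. A new link $a'c'$ is needed to connect the set that is split off.

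An edge with equal endpoints is *trivial*. Two nodes, possibly equal, are *neighbors* if they share a cluster at some time. Let $P$ be the number of ordered pairs of neighbors.

**Theorem 4.** *For every constant $J$, a schedule with $J$ steps can be converted in polynomial time into a binary text $T$ with*
$$\ell^-/3\;\le\; b(T)\;\le\;12(\ell^++16P).$$

Neither inequality depends on $J$, which is what will let us reuse the nodes. The rest of this section proves the theorem.

### A. Insertions

Every letter will have a *tail* and a *head*, both of which are nodes. A letter whose tail and head are both $w$ is a *loop at $w$*. All our words will be walks: the head of each letter is the tail of the next.

Let $Z$ be a set of letters with the same tail as a letter $y\notin Z$. The *insertion* $\mathrm{ins}(y,Z)$ substitutes $yx$ for every $x\in Z$ and resets the tail of $x$ to the head of $y$. It maps walks to walks. We never use the last letter of the word as $y$, so that letter remains unique.

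We carry a seed through an insertion by moving its two positions to the starts of their images. Comparing the images of its mismatch letters gives two facts.

- **(I1)** Each old edge turns into edges that join the two images offset by offset. If the mismatch is contained in $Z\cup\{y\}$, the seed also gains one edge, between two copies of $y$. Otherwise it gains none.
- **(I2)** A mismatch with both letters or neither letter in $Z$ is unchanged. For $x\in Z$ and $x'\notin Z\cup\{y\}$, the mismatch $\{x,x'\}$ becomes $\{y,x'\}$. The mismatch $\{x,y\}$ becomes $\{x,x''\}$, where $x''$ follows that occurrence of $y$ in the new word.

A *spin* with a loop $h$ at $w$ is the insertion of $h$ before all the other letters with tail $w$. The image of every letter with tail $w$ starts with $h$, so by (I2) a spin changes no mismatch. After the spin, a letter other than $h$ with head $w$ can only be followed by $h$.

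*Example:* Suppose there is a single node. Spins with `a` and then `b` turn `abc$` into `aabaca$` and then into `bababbabcbab$`. The seeds $\{1,2\},\{2,3\},\{3,4\}$ become $\{1,3\},\{3,6\},\{6,10\}$. They keep their mismatches, and they still leave one component per letter.

Let $h\notin Z\cup\{y\}$ be a loop at the head of $y$. We define $\mathrm{move}(Z,y,h)$ as a spin with $h$ followed by $\mathrm{ins}(y,Z)$. By (I2), the only mismatches it changes are
$$\{x,y\}\mapsto\{x,h\},\qquad \{x,x'\}\mapsto\{y,x'\}\qquad (x\in Z,\ x'\notin Z\cup\{y\}).\tag{1}$$

### B. Building the Text

At the start of each step, every cluster *sits* at one of its own nodes, chosen arbitrarily in the initial state. A node $a$ owns two kinds of letters.

- Its *mobile* letters are $\langle a,w\rangle$, with head $w$, for each neighbor $w$ of $a$. Their tail is the node where the cluster of $a$ sits.
- Its *resident* letters always have tail $a$. They include two loops $o_a$ and $p_a$, and a letter $t_{a,w}$ with head $w$ for each neighbor $w\ne a$.

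The initial word lists each of these letters once. After each one we put a new letter, whose tail and head are chosen to make the word a walk. The new letters are residents of their tails. Thus $\sigma\le 8P$, and all the letters of the initial word are distinct.

Let $L(S)$ be the set of mobile letters of the nodes in $S$. Suppose $S$ is part of a cluster sitting at $u$. Let $x\in L(S)$ be a loop at $u$, let $h$ be a loop at a neighbor $w\neq u$ of $u$, and write $t=t_{u,w}$. We define $\mathrm{send}(S,x,h)$ as
$$\mathrm{move}(\{t\},o_u,x)\quad\text{followed by}\quad\mathrm{move}(L(S),t,h).$$
By (1), it acts as follows on the mismatches whose letters have tail $u$.

- **(S1)** The mismatch $\{t,o_u\}$ becomes $\{t,x\}$ and then $\{x,h\}$.
- **(S2)** In any other mismatch, $t$ is first replaced by $o_u$. Then, if exactly one letter is in $L(S)$, that letter is replaced by $t$.

To *relocate* a cluster $\Gamma$ from $u$ to another of its nodes $w$, we apply $\mathrm{send}(\Gamma,\langle w,u\rangle,o_w)$. Let $M=5J(10J+1)$. We translate the schedule with three rules.

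1. For $\mathrm{join}(c,a)$, relocate the two clusters to $c$ and $a$ if necessary. Then apply $\mathrm{send}(\Gamma,\langle c,c\rangle,\langle a,a\rangle)$, where $\Gamma$ is the cluster of $c$.
2. For $\mathrm{split}(S,c)$, relocate the cluster to $c$ if necessary, and choose $a\in S$. Apply $\mathrm{send}(S,\langle a,c\rangle,o_a)$ and then $\mathrm{move}(\{t_{c,a}\},\langle c,c\rangle,o_c)$.
3. For a test, spin once with every $o_w$, and then $M$ times with every $p_w$.

The operations of a step involve disjoint sets of nodes, so we perform them in parallel. A *stage* is a test or a set of moves on disjoint sets of nodes. There are at most $5J$ stages, and each multiplies the length by at most $2M+2$. Let $U$ be the final word and $T$ its encoding from Lemma 2. Both have polynomial length when $J$ is constant.

### C. From Links to a Scheme

**Lemma 5.** *It holds that $b(T)\le 12(\ell^++16P)$.*

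*Proof.* Fix $\ell^+$ links as in Definition 2. Joins and splits then keep every cluster connected. We maintain a set of seeds, and view their mismatches as the edges of a graph $G$ on the letters. Between steps, $G$ will contain:

- an edge from $o_w$ to every other resident of $w$;
- an edge from $\langle a,a\rangle$ to every other mobile letter of $a$;
- for each cluster, sitting at $w$, an *anchor* edge from $o_w$ to a mobile letter of $w$;
- the edge $\{\langle a,a\rangle,\langle c,c\rangle\}$ for each nontrivial link or fixed edge $ac$.

The first three kinds need at most $\sigma$ seeds of length 0 in the initial word. Whenever a link is bought, we add one more seed of length 0.

We check that the list is preserved. In a relocation or a join, (S1) produces the new anchor or the new fixed edge, and (S2) turns the old anchor into $\{t,o_u\}$. In a split, (S1) produces the anchor of $S$, and (S2) redirects to $t$ the edges that leave $S$. The last move then redirects them to $\langle c,c\rangle$. The exception is an edge between $S$ and $c$, which exists by Definition 1 and becomes $\{t,o_c\}$.

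Next, $Z\cup\{y\}$ induces a connected subgraph of $G$ in every $\mathrm{move}(Z,y,h)$. When $Z=\{t\}$, the required edge is $\{t,o_u\}$ or $\{t,\langle c,c\rangle\}$, and it is present. When $Z=L(S)$, we use the connectivity of $S$ and the edge $\{t,x\}$.

The letters with any given tail also induce a connected subgraph. This holds initially. By (1), a move contracts the connected set $Z\cup\{y\}$ to $y$ and attaches every letter of $Z$ to $h$ by a path, so it preserves the property. Hence $Z\cup\{y\}$ is connected in every insertion, including the spins.

Finally, the occurrences of each letter always form one component. This holds in the initial word. After $\mathrm{ins}(y,Z)$, it follows from (I1) for the letters other than $y$. The old copies of $y$ are connected, and so are the copies inserted before each fixed $x\in Z$. The edges gained in (I1) connect these groups, because $Z\cup\{y\}$ is connected in $G$.

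Thus at most $\ell^++\sigma$ seeds leave $\sigma$ components in $U$. The bound follows from Lemmas 1 and 2. ∎

### D. From a Scheme to Links

**Lemma 6.** *It holds that $\ell^-\le 3b(T)$.*

*Proof.* Let $k=b(T)$ and take the seeds of Lemma 2. We trace them back through the insertions, turn them into links, and count the cuts that remain unserved.

*Tracing back.* Consider a left-maximal seed of positive length in the word produced by $\mathrm{ins}(y,Z)$. Its first letter is not in $Z$, since otherwise both occurrences would be preceded by $y$. So both its positions start images. Every image ends with the letter it comes from, and therefore the seed comes from a left-maximal seed of the previous word.

We repeat this until the length is 0, which happens at the latest in the initial word. The seed is *born* in the insertion that makes its length positive. From then on its mismatch letters have equal tails, because they follow equal letters of a walk.

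*Turning seeds into links.* The *projection* of a seed is the pair of nodes that own its mismatch letters. Between steps it lies inside a cluster.

In the send of a relocation or a join, (S1) and (S2) show that a projection is unchanged, becomes trivial, or becomes a copy of the new fixed edge. In the send of a split, the residents involved belong to $c$. Thus (S1) keeps a trivial projection trivial, and (S2) is exactly the rule for links. The last move of a split only replaces letters of $c$ by letters of $c$.

A projection therefore behaves as a link until it becomes trivial or a copy of a fixed edge. After that it is always of one of these two kinds, and it crosses no tested cut. For each seed, we buy its projection as a link at the end of the step where the seed is born. If it is born in an $o_w$-spin of a test, we buy the link just before that test instead. This gives at most $k$ links.

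*Components decrease slowly.* Suppose the seeds born so far leave $\kappa$ components before a stage and $\kappa'$ after it. In a stage of moves, each seed gains at most two edges, so $\kappa'\ge\kappa-2k$. In a test, each letter has an image of length at least $M+1$, and each seed gains at most $2M+1$ edges. Thus $\kappa'\ge(M+1)(\kappa-2k)$, which again implies $\kappa'\ge\kappa-2k$. The final word has at most $k$ components, so after every stage
$$\kappa\le(10J+1)k.\tag{2}$$

*Unserved cuts create components.* Consider a tested cut whose cluster sits at $w$. Call it *spoiled* if some seed is born in a $p_w$-spin of that test. At most $k$ cuts are spoiled in total. Call a cut *missed* if it is neither served nor spoiled.

Fix a test. For each missed cut, with its cluster at $w$, let $Y_w$ be the set of mobile letters on the side that does not contain $w$. The $p_w$-spins turn each $x\in Y_w$ into $p_w^Mx$. Give these $M$ copies of $p_w$ the colors $(w,1),\dots,(w,M)$, and give all other positions the color 0. Every color is used, because every letter occurs in the word.

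We claim that each edge joins positions of equal color. A seed born in the $p_u$-spins has edges only between copies of $p_u$. These have color 0, since no cut at $u$ is missed.

Now take a seed born earlier. The edges it had before the $p$-spins turn into edges between equal offsets in images of equal letters, so they respect colors. If its mismatch has tail $w$, it also gains $M$ edges. On the side of a mismatch letter $x\ne p_w$, they use the $M$ copies of $p_w$ inserted before $x$, in order. On the side of a mismatch letter $p_w$, they use positions in the image of $p_wo_w$, which have color 0. If the cut at $w$ is missed, then both mismatch letters or neither are in $Y_w$. This proves the claim.

Each missed cut therefore accounts for $M$ different components. By (2), a test has at most $k/(5J)$ missed cuts, so at most $k$ are missed in total. Buying one more link for each spoiled or missed cut gives $\ell^-\le 3k$. ∎

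Lemmas 5 and 6 prove Theorem 4.

## IV. From Hypergraphs to Schedules

In this section we convert a $D$-bounded hypergraph $H$ into a schedule. We use constants that depend only on $D$: a large integer $B$ fixed in Lemma 7, the numbers $K=B^B-1$ and $m=D^2K$, and a number $Q$ fixed in Theorem 12.

### A. Classes and Groups

The integers in $[K]$ are called *classes*. Let $\nu(j)$ be the largest $h$ such that $B^h$ divides $j$. An *$h$-interval* is an interval $[aB^h,(a+1)B^h]\subseteq[0,B^B]$ with $a$ an integer.

For $0\le h<B$, the *group* of an $(h+1)$-interval consists of the $B-1$ multiples of $B^h$ strictly inside it. They all have $\nu=h$. The groups partition the classes.

### B. Items and Demands

Greedily color the edges of $H$ with $D^2$ colors, so that edges of the same color are disjoint. Write each edge $e$ as a sequence $e_1,\dots,e_{|e|}$. A *type* is a color together with an injection $\iota:[D]\to[2D]$. Let $\theta$ be the number of types, and define
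$$\Omega_0=[4\theta],\qquad \Omega_i=[m]\times[2D]\times\Omega_{i-1},\qquad \Omega=\Omega_K.$$
An *$i$-block* is a copy of $\Omega_i$ in $\Omega$, obtained by fixing the other coordinates. For $i\ge1$, it consists of $m$ *rounds* of class $i$. Each round consists of $2D$ *sub-blocks*, which are $(i-1)$-blocks.

In every round of class $i$ we select pairwise disjoint *tuples* $(\omega_1,\dots,\omega_D)$, with $|\Omega_{i-1}|/(4\theta)$ tuples of each type. In a tuple whose type has injection $\iota$, the point $\omega_j$ lies in sub-block $\iota(j)$.

An *item* is a pair $(v,\omega)\in V\times\Omega$. Each tuple of class $i$ and each edge $e$ of its color give a *demand* of class $i$, namely $\{(e_j,\omega_j):j\le|e|\}$. An item belongs to at most one demand of each class.

If $V^*$ covers $H$, then $V^*\times\Omega$ meets every demand. With suitable tuples, a single group already gives a converse. The proof is probabilistic and is given in Appendix B.

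**Lemma 7.** *The integer $B$ and the tuples can be chosen, depending only on $D$, so that every set of items meeting all the demands of the classes in one group has size at least $|\Omega|\tau/8$.*

### C. The Schedule

All the rounds of an $i$-block have the same number of demands. We arrange these demands into *wires* of class $i$, each having one demand from every round of the block.

Each item has $K+1$ nodes in a row. The $K$ pairs of consecutive nodes are its *slots*. We label the slots with the classes, from left to right, in nondecreasing order of $\nu$. Each wire has $m+1$ *sockets*, numbered $0,\dots,m$, each made of a left and a right node. Initially, socket 0 of each wire is a cluster and all other nodes are singletons.

To *plug* a slot or a socket into a socket, we join their left nodes and then their right nodes. To *unplug* a slot or socket with left node $c$, we apply $\mathrm{split}(S,c)$, where $S$ is the part of the cluster on the side of the receiving socket, specified below. This leaves a fixed edge between the two unplugged nodes, as in the example after Definition 2.

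We *run* blocks recursively. Running a 0-block *creates* all its items in parallel. To create an item, we scan its slots from left to right. If the item is in a demand of the slot's class, say in round $\rho$ of wire $W$, we plug the slot into socket $\rho$ of $W$. Otherwise we join the two nodes of the slot.

To run an $i$-block with $i\ge1$, we take $\rho=1,\dots,m,0$ in turn. With $\rho'=(\rho-1)\bmod(m+1)$, we perform four phases.

1. On each wire of the block, plug socket $\rho'$ into socket $\rho$.
2. If $\rho\ne0$, run the sub-blocks of round $\rho$, one after another.
3. On each wire of the block, unplug the slots that are plugged into socket $\rho'$, starting from the most recently created item. Then unplug socket $\rho'$ and split it into singletons.
4. If $\rho\ne0$, test one cut for each wire of the block, as specified below.

A *period* runs the block $\Omega$ and then dismantles each item, which by then is a path of fixed edges, one end node at a time. This restores the initial state, apart from trivial edges. The schedule consists of $Q$ identical periods.

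To describe the clusters, connect each created item to the wires it is plugged into. The *parent* of the item is the one of lowest class, and the item is a *parent* of the others.

**Lemma 8.** *This relation is a rooted forest in which classes increase downwards. The only possible parent of a wire is an item of its currently running sub-block.*

*Proof.* Once an $(i-1)$-block has been run, its items have no plugged slot of class below $i$. None of them can then be a parent of a wire of class $i$. Such a wire receives at most one item from each sub-block, so it has at most one parent. Classes increase from a wire to its grandchildren, so there are no cycles. ∎

In particular, a wire is a root in its phases 1, 3, and 4, and also just before it receives an item. The clusters are the trees of this forest, with each wire contributing its sockets in use, together with the unused singletons. Different items of a 0-block use different wires. Hence every join connects different clusters, and parallel operations act on different clusters.

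When a slot of an item $g$ is unplugged, $S$ is the cluster minus the subtree of $g$. When a socket is unplugged, $S$ is the cluster minus that socket.

In phase 4, the children of a wire $W$ are exactly the items of its demand for round $\rho$. The left side of the tested cut contains the left node of the socket. For each child, it also contains the nodes to the left of the gap plugged into $W$, and the subtrees of the wires attached to the slots on that side. The right side contains the rest. No fixed edge crosses this cut. A link that serves it is said to *serve the demand*.

A wire has at most $2D$ items plugged in, and the forest has depth at most $2K+1$. The cluster sizes and the number of steps per period are therefore bounded in terms of $D$. There are $O(|V|)$ nodes, and all the periods have the same clusters. Thus
$$P\le C\tau,\quad\text{where $C$ depends on $D$ but not on $Q$.}\tag{3}$$

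## V. Upper Bounds

We first show that a cover of $H$ gives a small set of links. Let $\lambda=Q|\Omega|$.

**Lemma 9.** *It holds that $\ell^+\le3\lambda\tau$.*

*Proof.* Let $V^*$ be a smallest cover. Whenever an item of $V^*\times\Omega$ has been created, buy the link between its first and last nodes. For each wire, buy the link between the two nodes of socket 0, both initially and after each phase 1 with $\rho=0$. These links stay unchanged until their item or socket is taken apart.

There are at most $K|V||\Omega|/m\le|\Omega|\tau$ wires. So we buy at most $Q|\Omega|\tau+(Q+1)|\Omega|\tau\le3\lambda\tau$ links.

The initial clusters are connected, and so is any single node that is split off. It remains to consider an unplugging at a root $W$. Every wire $W'$ in $S$ has a *bridge* inside $S$, meaning a link on its socket 0 or on one of its children:

- If $W'=W$, use an item of $V^*\times\Omega$ in the demand of round $\rho$, or socket 0 when $\rho=0$.
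- If $W'\ne W$, then $W'$ has a parent, so it is in its phase 2. Use such an item from its previous round, or socket 0 if this is its first round.

We show from the leaves upwards that the subtree of each wire, restricted to $S$, is connected. Take a child of the wire. The two nodes of each of its other slots are connected by a fixed edge or, inductively, through the subtree of another wire. So its left part is connected to the left socket nodes, and its right part to the right socket nodes. The bridge connects the two sides. ∎

## VI. Lower Bounds

An arbitrary link need not follow a single item. We first describe how it can pass from one item to another. In this section, items and demands of different periods are regarded as distinct.

**Lemma 10.** *For every link there are classes $k_1<\dots<k_r$, items $g_1,\dots,g_{r-1}$, and at most three further items, with the following property. Every demand served by the link contains one of the further items, or else contains some $g_i$ with $i<r$ and has a class $j$ such that*
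$$k_i<j<k_{i+1}\quad\text{and}\quad\nu(j)\le\max(\nu(k_i),\nu(k_{i+1})).\tag{4}$$

*Proof.* We follow the link from the first test in which it serves a demand. We can stop when a socket holding an endpoint is unplugged, or an item holding an endpoint is dismantled, since the link then ends up trivial.

Let $\Pi$ be the path in the forest between the items or wires that hold the two endpoints. It changes only when one of its edges is unplugged, which we call a *break*. When the link serves the demand of a root $W$, there are two cases.

- **(A)** $W$ is not on $\Pi$. Then $\Pi$ lies in the subtree of a child $g$ of $W$. Each subtree strictly below $g$ lies on one side of the cut, so $g$ is the top of $\Pi$. The demand contains $g$.
- **(B)** $W$ is on $\Pi$. Then it is the unique wire of lowest class on $\Pi$.

Consider the time before the first break. An item whose parent is on $\Pi$ keeps that parent, so only the initial top of $\Pi$ can be $g$ in case (A). Case (B) occurs at most once, since the current children and socket of $W$ are unplugged before its next test. Two items therefore account for this time.

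Suppose the first break unplugs the slot of class $k_1$ of an item $g_1$. One endpoint of the link is in the subtree of $g_1$, and the other moves to the left node of that slot. Now $\Pi$ descends from $g_1$. It has the form $g_1,W',g',\dots$, possibly ending earlier.

While $\Pi$ is intact, every wire after $W'$ keeps its parent, so it is not a root. The next break, if any, thus separates $W'$ from $g_1$ or from $g'$.

- In the first case, both endpoints end up in $g_1$, and there are no more breaks.
- In the second case, we set $g_2=g'$ and let $k_2>k_1$ be the class of $W'$. The situation then repeats with $g_2$.

This defines $g_1,\dots,g_r$ and $k_1,\dots,k_r$.

From the break that defines $g_i$ until the one that defines $g_{i+1}$, or until the end if $i=r$, every served demand contains $g_i$. Indeed, in case (A) the top of $\Pi$ is $g_i$, and in case (B) the root is the wire $W'$ that follows $g_i$ on $\Pi$. We take $g_r$ as the third further item.

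Let $i<r$. The item $g_{i+1}$ was a child of $W'$ when $g_i$ was its parent, so by Lemma 8 it was created before $g_i$. If both were plugged into $W'$ at one of its tests, they would be in the same round, and phase 3 would unplug $g_i$ first. But $g_{i+1}$ is unplugged first. Hence case (B) does not occur.

In case (A), the class $j$ of the demand is that of the parent of $g_i$, so $k_i<j<k_{i+1}$. One endpoint of the link is at slot $k_i$ of $g_i$, and the other is below slot $k_{i+1}$. As the link crosses the cut, slot $j$ lies between these two slots. The slots are sorted by $\nu$, so (4) follows. ∎

Condition (4) says that a link serving a class with large $\nu$ must stay with one item over a long range of classes. It therefore cannot profit from changing items at many scales at once.

**Lemma 11.** *It holds that $\ell^-\ge\lambda\tau/40$.*

*Proof.* Choose $h$ uniformly in $\{0,\dots,B-1\}$, and then a uniformly random $(h+1)$-interval $I$. Fix a link and apply Lemma 10. Call $i<r$ *relevant* if (4) holds for some $j$ in the group of $I$.

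If $i$ is relevant, then $k_i$ or $k_{i+1}$ is a multiple of $B^h$. So $[k_i,k_{i+1}]$ contains an $h$-interval $I'\subseteq I$ that has $j$ as an endpoint. At most one $i$ satisfies $I\subseteq[k_i,k_{i+1}]$. For any other relevant $i$, the interval $I'$ is *maximal*, meaning that no $(h+1)$-interval inside $[k_i,k_{i+1}]$ contains it.

The maximal intervals, over all $i$ and all lengths, have disjoint interiors. Their total length is thus at most $B^B$. For a given one of length $B^{h'}$, the probability that $h=h'$ and $I$ contains it is
$$\frac1B\cdot\frac{B^{h'+1}}{B^B}=\frac{B^{h'}}{B^B}.$$
The expected number of relevant indices is therefore at most 2. Adding the three further items, an expected number of at most 5 items meets all the demands of the group that the link serves.

Now take $\ell^-$ links that serve all the demands. For some group, at most $5\ell^-$ items meet all its demands in all $Q$ periods. Applying Lemma 7 to each period gives $5\ell^-\ge Q|\Omega|\tau/8$. ∎

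We can now prove the main result.

**Theorem 12.** *For every constant $c\ge1$, given a binary text $T$ and an integer $k$, it is NP-hard to distinguish $b(T)\le k$ from $b(T)>ck$.*

*Proof.* Take $D$ from Lemma 3 for the factor $5760c$. Choose $Q=\lceil16C\rceil$, with $C$ from (3), so that $16P\le\lambda\tau$. The tuples and the number of steps depend only on $D$. We can therefore build the schedule, and the text of Theorem 4, in deterministic polynomial time. By Lemmas 9 and 11,
$$\frac{\lambda\tau}{120}\;\le\; b(T)\;\le\;48\lambda\tau.$$
If $\tau\le k'$, then $b(T)\le k$ for $k=48\lambda k'$. If $\tau>5760ck'$, then $b(T)>ck$. ∎

**Corollary 13.** *Unless P = NP, the following hold even on binary texts.*

1. *No polynomial-time algorithm approximates $b$ or $s$ within a constant factor.*
2. *No polynomial-time computable measure is $\Theta(b)$.*
3. *For every polynomial-time rule that orders the suffixes of a text, the ratio between the size of the optimal ordered parse and $b$ is unbounded.*

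*Proof.* The first two claims follow from Theorem 12 and Lemma 1. For the third, the optimal parse for a given order is a bidirectional scheme, and it can be found greedily in polynomial time [12]. ∎

## VII. Conclusions

We have shown that an unbounded gap with respect to the smallest bidirectional scheme, previously known for particular parses such as Lempel-Ziv and the lex-parse, is shared by every polynomial-time parser unless P = NP.

Our result does not determine how the best attainable ratio grows with $n$. The constants of the reduction grow very quickly with $c$, and the proof gives nothing close to logarithmic hardness. The method also does not directly apply to grammars or collage systems, since it relies on one equation working at many scales at no extra cost.

## Appendix A. Covers of Bounded Hypergraphs

We prove Lemma 3 with the reduction of Lund and Yannakakis [11]. A *label cover* instance is a biregular bipartite graph with a map $\pi_e:[L]\to[L]$ on each edge $e=uu'$. A labeling of the vertices satisfies $e$ if $\pi_e$ sends the label of $u$ to that of $u'$.

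We use the following theorem [2], [4], [13]. For every $\varepsilon>0$, with $L$ and the degrees bounded in terms of $\varepsilon$, it is NP-hard to distinguish satisfiable instances from those where no labeling satisfies more than a fraction $\varepsilon$ of the edges.

Take $\varepsilon<1/(8c^2)$. Replace each vertex by as many copies as its degree, and connect all the copies of adjacent vertices, with the same maps. The graph becomes regular, and the largest satisfiable fraction does not change. Let $k$ be its number of vertices.

The hypergraph has a vertex $(u,a)$ for each graph vertex $u$ and label $a$. For each edge $e=uu'$ and each $Y\subseteq[L]$, it has the edge
$$\{(u,a):\pi_e(a)\in Y\}\cup\{(u',a'):a'\notin Y\}.$$
It is $D$-bounded for a constant $D$. A satisfying labeling gives a cover of size $k$.

Conversely, a cover of size at most $ck$ assigns a set of labels $A_u$ to each $u$. Taking $Y=A_{u'}$ shows that every edge $e=uu'$ has some $a\in A_u$ with $\pi_e(a)\in A_{u'}$. By regularity, at least half of the edges have $|A_u|+|A_{u'}|\le4c$. Choosing a random label from each $A_u$ then satisfies an expected fraction of at least $1/(8c^2)>\varepsilon$ of the edges. ∎

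## Appendix B. Choosing the Tuples

We prove Lemma 7. The groups are disjoint, so we can treat each separately. Draw the tuples one at a time, taking each point uniformly among the unused points of its sub-block. At most a quarter of any sub-block is ever used.

Fix a color and sets $A_1,\dots,A_D\subseteq\Omega$. A tuple is *hit* if $\omega_j\in A_j$ for some $j$. A round is *light* if every $A_j$ has density at most $1/4$ in it. The rounds of the group have total size $(B-1)|\Omega|$. We claim that the tuples can be chosen so that, for every color and all $A_1,\dots,A_D$:

$(*)$ If all the tuples of that color in the group are hit, then the light rounds have total size less than $(B-1)|\Omega|/(2D)$.

In a light round $R$, each $A_j$ has density above $1/2$ in fewer than $D$ of the $2D$ sub-blocks. So there is an injection $\iota$ such that each $A_j$ has density at most $1/2$ in sub-block $\iota(j)$. The round has $|R|/(8D\theta)$ tuples with this injection and the fixed color. Conditioned on the earlier draws, each of them avoids being hit with probability at least $4^{-D}$.

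Hence $(*)$ fails for the fixed color and sets with probability at most
$$\exp\!\left(-\frac{(B-1)|\Omega|}{16\cdot4^D D^2\theta}\right).$$
There are $D^2\,2^{D|\Omega|}<e^{3D|\Omega|}$ choices of the color and the sets. With $B=48\cdot4^DD^3\theta+1$, the union bound proves the claim.

Now let $F$ be a set of items meeting all the demands of the group, and let $F_v=\{\omega:(v,\omega)\in F\}$. Choose a round $R$ of the group with probability proportional to its size. Let $V_R$ be the set of vertices $v$ for which $F_v$ has density above $1/4$ in $R$. By Markov's inequality, the expected size of $V_R$ is at most $4|F|/|\Omega|$.

For an edge $e$, apply $(*)$ to its color, with $A_j=F_{e_j}$ for $j\le|e|$ and $A_j=\emptyset$ otherwise. It shows that $V_R$ misses $e$ with probability less than $1/(2D)$. Adding to $V_R$ one vertex from each missed edge gives a cover, so
$$\tau\;\le\;\frac{4|F|}{|\Omega|}+\frac{|E|}{2D}\;\le\;\frac{4|F|}{|\Omega|}+\frac\tau2.$$
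Therefore $|F|\ge|\Omega|\tau/8$. ∎
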